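\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
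\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tz}{\tilde z}
\newcommand{\ord}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Parabolic problems on rough moving domains]{The optimal boundary regularity for parabolic boundary value problems on rough moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K52, 35K35; Secondary: 46E35, 35B30}
\keywords{Lopatinskii--Shapiro condition, rough domains, moving domains, weights, traces, Babu\v ska paradox}

\begin{abstract}
We determine how smooth a domain has to be for the general theory of parabolic boundary value problems. Every parabolic system of order $2m$ with smooth coefficients and Lopatinskii--Shapiro boundary conditions is well posed in weighted $L^q$-$L^p$-Sobolev spaces as soon as the boundary has parabolic H\"older regularity $\sigma>m$, in place of the classical $2m$. The domain may move, and for equations of first order in time its motion only needs a H\"older exponent larger than $\frac12$. More precisely, it suffices that $\sigma\geq1$ and $\sigma>\frac{\ell+1}{2}$, where $\ell$ is the difference between the largest and the smallest order of the boundary operators. Above this threshold the solutions are stable under perturbations of the domain. For every $\ell\geq2$ we give an example in which stability fails at the threshold and the $L^2$-estimate fails below it.
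\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The general theory of parabolic boundary value problems rests on flattening the boundary, and it inherits its assumptions on the domain from this step. To be specific, let $\OO(t)\subseteq\RR^d$, $d\geq 2$, be a bounded domain which may depend on time, and consider
\begin{equation}\label{eq:problem}
\left\{\begin{aligned}
&Lu=f &&\quad t\in(0,T),\ x\in\OO(t),\\
&B_ju=g_j &&\quad t\in(0,T),\ x\in\partial\OO(t),\ j\in\{1,\dots,mN\},\\
&u=0 &&\quad t\leq 0.
\end{aligned}\right.
\end{equation}
The unknown takes values in $\CC^N$, and
\begin{equation}\label{eq:operators}
L=\sum_{\ord\alpha\leq2m}a_\alpha(t,x)\partial^\alpha,\qquad
B_j=\sum_{\ord\beta\leq m_j}b_{j\beta}(t,x)\Tr\partial^\beta,\qquad m_j<2m .
\end{equation}
Here $\partial^\alpha=\partial_t^{\alpha_0}\partial_1^{\alpha_1}\cdots\partial_d^{\alpha_d}$ and $\ord\alpha=\omega\alpha_0+\alpha_1+\dots+\alpha_d$, where $\omega\geq2$ is a divisor of $2m$. Equations of the form $\partial_tu+Au=f$ correspond to $\omega=2m$. The matrices $a_\alpha$ are always assumed to be in $C_{\rm b}^\infty(\RR^{1+d})$. Let $L^\circ$ and $B_j^\circ$ be the principal symbols, which arise from the terms with $\ord\alpha=2m$ and $\ord\beta=m_j$ on replacing $(\partial_t,\nabla)$ by variables. We impose parabolicity and the Lopatinskii--Shapiro condition.
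\begin{itemize}
\item[(P)] For $z=(t,x)$ with $x\in\overline{\OO(t)}$, the matrix $L^\circ(z,\lambda,\ii\xi)$ is invertible whenever $\operatorname{Re}\lambda\geq0$, $\xi\in\RR^d$ and $(\lambda,\xi)\neq0$.
\item[(LS)] Let $z=(t,x)$ with $x\in\partial\OO(t)$, and let $\nu$ be the inner unit normal of $\OO(t)$ at $x$. If $\operatorname{Re}\lambda\geq0$, $\xi\perp\nu$ and $(\lambda,\xi)\neq0$, then for every $c\in\CC^{mN}$ the problem
\[
L^\circ(z,\lambda,\ii\xi+\nu\partial_y)w=0\quad(y>0),\qquad B_j^\circ(z,\lambda,\ii\xi+\nu\partial_y)w(0)=c_j
\]
has exactly one bounded solution.
\end{itemize}

Under these conditions, \eqref{eq:problem} is well posed in Sobolev spaces on domains of class $C^{2m}$, see \cite{AV64,So65} and, for mixed norms, \cite{DHP07}. The relaxations of this hypothesis that we know of for general boundary conditions still use more than $2m-1$ derivatives, see \cite{Ba97} for H\"older spaces and \cite[Chapter 14]{MS09} for elliptic problems. Much less is needed for particular problems, such as the heat equation \cite{HL96} or the elliptic Dirichlet problem \cite{MMS10}. On smooth domains, boundary data of low or negative smoothness have been studied in \cite{LM72,HL22,DPRS23}.

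Weights of the form $w_\gamma=\dist(\cdot,\partial\OO)^\gamma$ make it possible to trade the boundary behaviour of the solution for regularity of the domain \cite{LLRV25}. Denk and Roodenburg \cite{DR25} developed the corresponding parabolic trace theory, with higher-order problems in view. They solved the Dirichlet problem for the heat equation on $C^{1,\kappa}$-domains, and later the clamped, structurally damped plate equation \cite{DR26}. This leads to the question of how far the regularity of the domain can be lowered for an arbitrary problem satisfying (P) and (LS).\\

In this paper we answer this question. Put
\[
m_*:=\min_jm_j,\qquad m^*:=\max_jm_j,\qquad \ell:=m^*-m_*,\qquad\sigma_*:=\frac{\ell+1}{2}.
\]
We call $\Omega=\{(t,x):x\in\OO(t)\}$ a $\cC^\sigma$-domain if its boundary is locally a graph of class $C^\sigma$ in space and $C^{\sigma/\omega}$ in time (Definition \ref{def:domain}). The boundary data are taken from parabolic Triebel--Lizorkin spaces $\GG^\tau(\partial\Omega)$. On a cylinder and for $\tau>0$, these are the familiar spaces
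\[
F^{\tau/\omega}_{q,p}(\RR;L^p(\partial\OO))\cap L^q(\RR;B^\tau_{p,p}(\partial\OO)).
\]
On a $\cC^\sigma$-domain they are invariantly defined for $1-\sigma<\tau<\sigma$. Our main result says that \eqref{eq:problem} is well posed as soon as all boundary data lie in this range. We first state a special case of Theorem \ref{thm:weighted}. The left subscript $0$ indicates data which vanish for $t<0$.

\begin{theorem}\label{thm:intro}
Let $p,q\in(1,\infty)$, $T\in(0,\infty)$, $\sigma\geq1$, and let $\Omega$ be a $\cC^\sigma$-domain. Assume {\rm(P)} and {\rm(LS)}. Let the coefficients $b_{j\beta}$ be smooth functions of $(t,x)$ and, if $m_j>m_*$, of the normal $\nu$. Let $\gamma\geq0$ be such that $r:=2m-\frac{\gamma+1}{p}$ satisfies
\begin{equation}\label{eq:range}
1-\sigma<r-m_j<\sigma\qquad\text{for all }j.
\end{equation}
Then for all
\[
f\in L^q(0,T;L^p(\OO(t)))\quad\text{and}\quad g_j\in{}_0\GG^{r-m_j}(\partial\Omega),
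\]
problem \eqref{eq:problem} has exactly one solution with
\[
\partial^\alpha u\in L^q(0,T;L^p(\OO(t),w_\gamma)),\qquad\ord\alpha\leq2m,
\]
and these norms of $u$ are bounded by the norms of the data. An exponent $\gamma$ with \eqref{eq:range} exists if and only if $\sigma>\sigma_*$.
\end{theorem}

The boundary values are attained as limits from the interior. The general results also cover temporal weights, H\"older continuous $b_{j\beta}$, weighted or distributional $f$, and any order of interior regularity. They show that the spaces for the $g_j$ are the exact ones. We point out the following consequences.
\begin{enumerate}[(i)]
\item \emph{Half of the classical regularity.} Since $\ell\leq2m-1$, every problem of order $2m$ is well posed if $\sigma>m$. If all boundary operators have the same order, then $\sigma=1$ is enough.
\item \emph{Moving domains.} The boundary need not have a velocity. For $\omega=2m$, the condition $\sigma>m$ amounts to a H\"older exponent larger than $\frac12$ in time, whatever the order of the equation.
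\item \emph{Maximal regularity.} If $r>m^*$, which can be arranged when $\sigma>\ell$, then $f$ may be taken from the same weighted space as $\partial^\alpha u$. On finite time intervals this contains the results for the heat equation in \cite[Theorem 1.2]{DR25} and for the plate equation in \cite[Theorem 1.1]{DR26}. No values of $\gamma$ have to be excluded.
\end{enumerate}

The second main result shows that $\sigma_*$ is the true threshold. It summarises Theorems \ref{thm:stable} and \ref{thm:sharp}.

\begin{theorem}\label{thm:intro2}
Let $\sigma>1$. Consider domains $\Omega_n$ which are bounded in $\cC^\sigma$ and converge to $\Omega$, and right-hand sides $f_n\to f$ in $L^2$. Let $u_n$ and $u$ be the corresponding solutions of \eqref{eq:problem} with $g_j=0$.
\begin{enumerate}[(i)]
\item If $\sigma>\sigma_*$, then $u_n\to u$ in $L^2$ for every problem as in Theorem \ref{thm:intro}.
\item For every $\ell\geq2$ there is a problem for which this fails when $\sigma=\sigma_*$, and for which $\|u_n\|_{L^2}\to\infty$ is possible when $\sigma<\sigma_*$. In these examples all domains are smooth cylinders.
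\end{enumerate}
\end{theorem}

The examples include $\ell=2m-1$ for every $m\geq2$, so the general condition $\sigma>m$ cannot be improved. The threshold is optimal in the class of all problems with a given $\ell$. An individual problem may need less, as the Dirichlet problem shows \cite{MMS10}. For the hinged plate, with boundary conditions $u=\partial_\nu^2u=0$, we find $\sigma_*=\frac32$. This is the critical exponent for the Babu\v ska paradox which Arrieta and Lamberti \cite{AL17} obtained by variational methods, see also \cite{FL19}. Theorem \ref{thm:intro2} needs no variational structure.

Two difficulties arise in the range \eqref{eq:range}. First, $r$ may exceed $\sigma$, so that the solution is smoother than the boundary and its regularity is lost under flattening. We replace the change of variables by a version of Alinhac's paracomposition \cite{Al86}, built from Rychkov's one-sided kernels \cite{Ry99}. Second, $r$ may be smaller than $m^*$, so that some boundary operators are not defined on the solution space. We construct their traces on the null space of $L$ by duality, in the spirit of \cite{LM72}, using approximate solutions of the transposed Cauchy problem. The two constructions are combined by interpolating each boundary operator separately.

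\subsection*{Outline}
Section \ref{sec:spaces} contains the function spaces, and Section \ref{sec:trace} the trace theorem for solutions. We solve the problem on almost flat domains in Section \ref{sec:special} and on general domains in Section \ref{sec:loc}. Weighted Sobolev spaces are treated in Section \ref{sec:weighted}. Stability and optimality are proved in Section \ref{sec:sharp}.

\subsection*{Notation}
We write $z=(t,x)$, $x=(x_1,\tilde x)$ and $\tz=(t,\tilde x)$. The parabolic distance and dilations are $|z|_\omega=|t|^{1/\omega}+|x|$ and $D_\mu z=(\mu^\omega t,\mu x)$, and likewise for $\tz$. The ordinary length of a multi-index is $|\alpha|$. We do not distinguish between scalar and vector-valued spaces. The symbols $\lesssim$ and $\eqsim$ denote inequality and equivalence up to constants. An operator is \emph{causal} if, for every $t_0$, it maps distributions vanishing for $t<t_0$ to distributions vanishing for $t<t_0$. Sums, products and limits of causal operators are causal.

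\section{Function spaces on rough moving domains}\label{sec:spaces}

\subsection{Domains}
For non-integer $\kappa>0$, let $\cC^\kappa$ be the space of functions which are $C_{\rm b}^\kappa$ in space, uniformly in time, and $C_{\rm b}^{\kappa/\omega}$ in time, uniformly in space. This is the anisotropic Besov space $B^\kappa_{\infty,\infty}$. In particular, spatial derivatives map $\cC^\kappa$ to $\cC^{\kappa-1}$ if $\kappa>1$. Let $[h]_1$ be the Lipschitz constant with respect to $|\cdot|_\omega$, and let $\cC^1$ be the closure of $C_{\rm b}^\infty$ in the norm $\|h\|_\infty+[h]_1$. H\"older exponents other than $1$ are taken to be non-integers. This is no restriction, because the conditions on them are strict inequalities.

For a real function $h(\tz)$, let $[h]_\sigma$ be the sum of $[h]_1$ and the supremum over $\tz_0$ of the $\cC^\sigma$-norm of $h-h(\tz_0)$ on the unit cube centred at $\tz_0$. For $\mu\geq1$, the dilate $h^\mu=\mu\,h\circ D_{1/\mu}$ satisfies
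\begin{equation}\label{eq:dilate}
[h^\mu]_1=[h]_1,\qquad[h^\mu]_\sigma\lesssim[h]_\sigma,\qquad\limsup_{\mu\to\infty}\,[h^\mu]_\sigma\lesssim[h]_1 .
\end{equation}

\begin{definition}\label{def:domain}
Let $\sigma\geq1$.
\begin{enumerate}[(i)]
\item A \emph{special domain} is a set $\Omega_h=\{z:x_1>h(\tz)\}$ with $[h]_1\leq1$ and $[h]_\sigma<\infty$. We write $\Tr_hu(\tz)=u(t,h(\tz),\tilde x)$.
\item An open set $\Omega\subseteq\RR^{1+d}$ with uniformly bounded sections $\OO(t)$ is a \emph{$\cC^\sigma$-domain} if near each boundary point, after a rotation in $x$, it has the form $\{x_1>h(\tz)\}$ with $h\in\cC^\sigma$.
\end{enumerate}
\end{definition}

In (ii) we assume that the domain and all coefficients are independent of $t$ near $+\infty$ and near $-\infty$. For a problem given on a neighbourhood of $[0,T]$, this is achieved by composing the time dependence with a smooth function which is the identity on $[0,T]$.

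By the implicit function theorem, the $x_1$-axis in (ii) may be chosen along the normal at the given point. An \emph{atlas} of $\Omega$ consists of finitely many sets $\Omega_i$ and real functions $\eta_i\in C_{\rm b}^\infty$ with the following properties. Each $\Omega_i$ is a rotated special domain or equal to $\RR^{1+d}$, it coincides with $\Omega$ within a positive distance of $\supp\eta_i$, and $\sum_i\eta_i^2=1$ on $\overline\Omega$.

For both kinds of domains we put
\[
\delta(z):=\min\{1,\dist(x,\partial\OO(t))\},\qquad A_n:=\{z\in\Omega:2^{-n-1}<\delta(z)\leq2^{-n}\},\quad n\in\NN_0 .
\]
The function $\delta$ is comparable to the truncated parabolic distance to $\partial\Omega$.

\subsection{Anisotropic spaces}
Fix $p,q\in(1,\infty)$ and a Muckenhoupt weight $v\in A_q(\RR)$. Constants depend on $v$ only through its $A_q$-constant. Let $\bL^s$ be the space of sequences $(f_n)_{n\geq0}$ of functions of $z$, or of $\tz$, with
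\[
\|(f_n)\|_{\bL^s}:=\Big\|t\mapsto\Big(\sum_{n\geq0}2^{nsp}\|f_n(t)\|_{L^p}^p\Big)^{1/p}\Big\|_{L^q(\RR,v)}<\infty .
\]
Let $(\Delta_n)_{n\geq0}$ be an inhomogeneous Littlewood--Paley decomposition for the dilations $D_\mu$. We denote by $\EE^s$ the space of tempered distributions $u(z)$ with $(\Delta_nu)\in\bL^s$, and by $\GG^s$ the same space in the variable $\tz$. These are the mixed-norm Triebel--Lizorkin spaces $F^{s,(1,\omega)}_{(p,q),p}$, see \cite{JS08,Li20} and \cite[Section 2.1 and Theorem 4.3]{DR25}. The space $\EE^s(\Omega)$ consists of restrictions and carries the quotient norm.

We use the following standard properties. Test functions are dense, and $\partial^\alpha$ maps $\EE^s$ to $\EE^{s-\ord\alpha}$. Being retracts of $\bL^s$, the spaces form a complex interpolation scale in $s$, and their duals have the parameters $(-s,p',q',v^{1-q'})$.

A \emph{bump at scale $n$} is a function $\zeta\circ D_{2^n}$ multiplied by the determinant of $D_{2^n}$, where $\zeta$ ranges over a bounded set of Schwartz functions. Let $\cM f$ be the Hardy--Littlewood maximal function of $t\mapsto\|f(t)\|_{L^p}$. If the kernel of an operator $R$ is dominated by a bump in $z-z'$, then $\|Rf(t)\|_{L^p}\lesssim\cM f(t)$. Young's inequality for sequences and the weighted Fefferman--Stein inequality \cite{AJ80} give the following summation rule.

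\begin{lemma}\label{lem:sum}
If $\|g_l(t)\|_{L^p}\leq\sum_nc_{l-n}\,\cM f_n(t)$ for all $l$ and $t$, then
\[
\|(g_l)\|_{\bL^s}\lesssim\Big(\sum_{i\in\mathbb Z}2^{is}c_i\Big)\|(f_n)\|_{\bL^s}.
\]
\end{lemma}

We fix $K$ so large that the smoothness parameters of the problem under consideration lie in $(-K,K)$ and that functions in $\EE^K$ have continuous derivatives up to order $4m$. The phrase ``for all $s$'' refers to a fixed bounded interval which contains $[-K-4m,K+4m]$.

\subsection{One-sided kernels}
The following construction is a variant of the one in \cite{Ry99}. Let $K'$ be an integer which is large compared with $K$, $m$ and $d$. Choose $\Phi\in C_{\rm c}^\infty$ with integral one, vanishing moments of orders $1,\dots,K'$, and support in
\[
(0,8^{-\omega})\times(-2,-1)\times(-\tfrac1{8d},\tfrac1{8d})^{d-1}.
\]
Let $\Phi_n$ be the associated bump at scale $n$. Put $\ph_0=\Phi$ and $\psi_0=3\Phi-2\Phi*\Phi$. For $n\geq1$ put
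\begin{align*}
\ph_n&=\Phi_n-\Phi_{n-1},\\
\psi_n&=3(\Phi_n+\Phi_{n-1})-2(\Phi_n*\Phi_n+\Phi_n*\Phi_{n-1}+\Phi_{n-1}*\Phi_{n-1}).
\end{align*}
For $n\geq1$ both kernels have vanishing moments up to order $K'$. Moreover,
\[
\sum_{l\leq n}\psi_l*\ph_l=3\Phi_n*\Phi_n-2\Phi_n*\Phi_n*\Phi_n
\]
is an approximate identity. Both kernels are supported in
\begin{equation}\label{eq:support}
\big\{z:\ t\geq0,\ -C2^{-n}\leq x_1\leq-2^{-n},\ |\tz|_\omega\leq\tfrac12|x_1|\big\}.
\end{equation}
Hence, on $\{x_1>h(\tz)-2^{-n-1}\}$, the functions $\ph_n*u$ and $\psi_n*u$ depend only on $u|_{\Omega_h}$. Define
\[
\cA u:=(\ph_n*u)_{n\geq0},\qquad\cS(f_n):=\sum_{n\geq0}\psi_n*f_n .
\]
The convolution of any two of our kernels or Littlewood--Paley kernels at scales $l$ and $n$ is $2^{-K'|l-n|}$ times a bump at scale $\min\{l,n\}$. Together with Lemma \ref{lem:sum} and \eqref{eq:support}, this proves the next lemma.

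\begin{lemma}\label{lem:AS}
For all $s$, the operators $\cA\colon\EE^s\to\bL^s$ and $\cS\colon\bL^s\to\EE^s$ are bounded and $\cS\cA=\id$. A distribution $u$ on a special domain $\Omega_h$ belongs to $\EE^s(\Omega_h)$ if and only if $1_{\Omega_h}\cA u\in\bL^s$, with equivalent norms. The operator $E:=\cS1_{\Omega_h}\cA$ is a causal extension operator.
\end{lemma}

Integrating $\ph_n$ and $\psi_n$ over $x_1$ gives kernels $\tilde\ph_n$ and $\tilde\psi_n$, which play the same role for $\GG^s$.

\begin{lemma}\label{lem:mult}\leavevmode
\begin{enumerate}[(i)]
\item If $|s|<\kappa$, then multiplication by $b\in\cC^\kappa$ has norm $\lesssim\|b\|_{\cC^\kappa}$ on $\EE^s$ and on $\GG^s$.
\item Suppose that two rotated special domains coincide within a positive distance of the support of $\eta\in C_{\rm b}^\infty$. Let $\chi$ be the transition map between their boundary coordinates. Then $g\mapsto(\Tr\eta)\,g\circ\chi$ is bounded on $\GG^s$ for $1-\sigma<s<\sigma$.
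\end{enumerate}
\end{lemma}
\begin{proof}
Both operators have the form $Ug=b\cdot g\circ\chi$ with $b\in\cC^\kappa$. Here $\chi$ is either the identity, or a bi-Lipschitz map of class $\cC^\sigma$ which preserves $t$, and in the latter case $\kappa\leq\sigma$. We write the proof for $\GG^s$.

The kernel $b(\tz)\tilde\psi_n(\chi(\tz)-\tz')$ is supported in a ball of radius $C2^{-n}$ as a function of $\tz$. After dilation to unit size and normalisation, it is bounded in $\cC^\kappa$. Consequently,
\[
\|\tilde\ph_l*U(\tilde\psi_n*f)(t)\|_{L^p}\lesssim\|b\|_{\cC^\kappa}2^{-\kappa(l-n)_+}\cM f(t),
\]
and $U$ is bounded for $0<s<\kappa$ by Lemma \ref{lem:sum}. The transpose of $U$ has the same form. In case (ii) its coefficient contains the Jacobian and belongs to $\cC^{\sigma-1}$. Negative $s$ are therefore covered by duality, and $s=0$ by interpolation.
\end{proof}

For a $\cC^\sigma$-domain and $1-\sigma<\tau<\sigma$, we can thus define $\GG^\tau(\partial\Omega)$ by patching. Its norm is the sum of the $\GG^\tau$-norms of $\eta_ig$ in graph coordinates, and different atlases give equivalent norms. For a special domain, $\GG^\tau(\partial\Omega_h)$ is simply $\GG^\tau$. We abbreviate
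\[
\bG^r(\partial\Omega):=\prod_{j}\GG^{r-m_j}(\partial\Omega).
\]
Given $T\in(0,\infty)$ and one of our spaces $X$, we let ${}_0X$ be the space of restrictions to $\{t<T\}$ of those elements of $X$ which vanish for $t<0$, with the quotient norm. This notation contains the initial condition as well as the compatibility conditions at $t=0$.

\subsection{Interior estimates}\label{subsec:interior}
If $Lu=f$ and $M\in\NN_0$, then by the Leibniz rule $V=(\partial^\beta u)_{\ord\beta\leq M}$ solves
\begin{equation}\label{eq:prolong}
\cL V=(\partial^\beta f)_{\ord\beta\leq M},\qquad(\cL V)_\beta:=\sum_{\beta'\leq\beta}\sum_\alpha\binom{\beta}{\beta'}(\partial^{\beta'}a_\alpha)\partial^\alpha V_{\beta-\beta'} .
\end{equation}
The operator $\cL$ has order $2m$ and is block triangular with $L$ on the diagonal. Hence it satisfies (P).

We recall the parametrix of such a system, see, e.g., \cite{Pi70}. Assume that (P) holds uniformly near $\overline\Omega$, and let $c>0$ be small. We apply the usual symbolic construction to the dilates of $\cL$ by $2^n$, which form a bounded family after normalisation, and cut off the kernels near the diagonal. This gives operators $P_n$, $R_n$, $R_n'$ whose kernels are supported in $|z-z'|_\omega\leq c2^{-n}$, such that on $\Omega$
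\begin{equation}\label{eq:parametrix}
P_n\cL=\id-R_n,\qquad\cL P_n=\id-R_n' .
\end{equation}
The operators $R_n$ and $R_n'$ are \emph{smoothing at scale $n$}. By this we mean that their kernels have the above support and satisfy
\[
|\partial_z^\alpha\partial_{z'}^\beta R(z,z')|\lesssim2^{n(\omega+d+\ord\alpha+\ord\beta)}\qquad\text{for all }\alpha,\beta.
\]
For $\ord\alpha\leq2m$, the dilates of $Z_n=\partial^\alpha P_n$ and of $Z_n=P_n\partial^\alpha$ form bounded families of parabolic pseudodifferential operators of order zero. These are Calder\'on--Zygmund operators for $|\cdot|_\omega$, and so they are uniformly bounded on $L^p$ with any temporal weight in $A_p(\RR)$. The same holds for their iterated commutators with derivatives. Summing over $n$ and using Rubio de Francia's extrapolation theorem \cite{CMP11}, we get for every $k\in\NN_0$
\begin{equation}\label{eq:CZ}
\sum_{|\beta|\leq k}\|(2^{-n|\beta|}\partial_x^\beta Z_nf_n)\|_{\bL^s}\lesssim\sum_{|\beta|\leq k}\|(2^{-n|\beta|}\partial_x^\beta f_n)\|_{\bL^s}.
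\end{equation}

\begin{lemma}\label{lem:layer}
Let $R_n$ be smoothing at scale $n$ and let $s<\frac1p$. Then
\[
\|(1_{A_n}R_nu)\|_{\bL^s}\lesssim\|u\|_{\EE^s(\Omega)} .
\]
\end{lemma}
\begin{proof}
Write an extension of $u$ as $\sum_l\psi_l*f_l$ with $(f_l)\in\bL^s$. For $l\geq n$, the kernel of $R_n(\psi_l*\cdot)$ is dominated by $2^{-K'(l-n)}$ times a bump at scale $n$. For $l<n$, it is dominated by a bump at scale $l$. Each time section of $A_n$ fills a fraction $\lesssim2^{l-n}$ of any ball of radius $2^{-l}$. Thus, for $l<n$,
\[
\|1_{A_n}R_n(\psi_l*f_l)(t)\|_{L^p}\lesssim2^{-(n-l)/p}\cM f_l(t).
\]
The claim now follows from Lemma \ref{lem:sum}.
\end{proof}

\section{Traces of solutions}\label{sec:trace}
In this section $\Omega$ is a special domain or a $\cC^\sigma$-domain, and $L$ satisfies (P) uniformly on $\overline\Omega$. We assume that $L$ has a right inverse $G$ which is bounded from $\EE^{s-2m}(\Omega)$ to $\EE^s(\Omega)$ for all $s$. Such operators are constructed in Sections \ref{sec:special} and \ref{sec:loc}. Then $\Pi:=\id-GL$ is a projection of $\EE^s(\Omega)$ onto
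\[
\cN^s:=\{u\in\EE^s(\Omega):Lu=0\}.
\]
In particular, $\cN^K$ is dense in $\cN^s$ for $s\leq K$. Our aim is the following theorem.

\begin{theorem}\label{thm:trace}
Let $1-\sigma<\tau<\sigma$ and $\ord\beta\leq M<2m$. Then $\Tr\partial^\beta$ extends from $\cN^K$ to a bounded operator
\[
\Tr\partial^\beta\colon\cN^{\tau+M+\frac1p}\to\GG^\tau(\partial\Omega).
\]
In every chart $\Omega_h$ with cut-off function $\eta$, and for every $u\in\cN^{\tau+M+1/p}$, we have
\begin{equation}\label{eq:limit}
\eta\Tr\partial^\beta u=\lim_{y\downarrow0}\Tr_{h+y}(\eta\,\partial^\beta u)\qquad\text{in }\GG^\tau .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:uniform}
By \eqref{eq:limit}, the trace is causal. The proof bounds its norm in terms of the norms of $G$, the bounds for the coefficients and in (P), and the atlas. The atlas enters only through the number of charts, the numbers $[h]_\sigma$, the bounds for the derivatives of the $\eta_i$, and a lower bound for the distance in its definition.
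\end{remark}

For positive $\tau$ the equation plays no role.

\begin{lemma}\label{lem:positive}
Let $\Omega_h$ be a special domain and let $0<\tau<\sigma$. Then $\Tr_h\colon\EE^{\tau+1/p}(\Omega_h)\to\GG^\tau$ is bounded.
\end{lemma}
\begin{proof}
The operator $f\mapsto\Tr_h(\psi_n*f)$ has the kernel
\begin{equation}\label{eq:tracekernel}
\psi_n(t-t',\,h(\tz)-x_1',\,\tilde x-\tilde x').
\end{equation}
It has size $2^{n(\omega+d)}$ and is supported where $|\tz-\tz'|_\omega+|x_1'-h(\tz')|\lesssim2^{-n}$. By \eqref{eq:dilate}, it is bounded in $\cC^\sigma$ as a function of $\tz$, after dilation to unit size and normalisation. H\"older's inequality in $x_1'$ therefore gives
\begin{equation}\label{eq:block}
\|\tilde\ph_l*\Tr_h(\psi_n*f)(t)\|_{L^p}\lesssim2^{-\sigma(l-n)_+}2^{n/p}\cM f(t).
\end{equation}
We conclude by $u=\cS\cA u$ and Lemma \ref{lem:sum}. The trace depends only on $u|_{\Omega_h}$ because of \eqref{eq:support}.
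\end{proof}

The next lemma is the key to negative $\tau$. It says that the averages of the boundary values of a solution depend only weakly on the values close to the boundary.

\begin{lemma}\label{lem:green}
Let $\sigma>1$, let $\Omega_h$ be a special domain and let $g\in C_{\rm c}^\infty(\RR^{1+d})$. Let $\cL$ be a system of order $2m$ which satisfies {\rm(P)} on $\overline{\Omega_h}\cap\supp g$. If $V\in C^{2m}(\overline{\Omega_h})$ and $\cL V=0$ on $\Omega_h\cap\supp g$, then
\[
\Big|\int\Tr_h(V\cdot g)\dd\tz\Big|\leq C\int_{\Omega_h\cap\supp g}|V|\,\delta^{\sigma-2}\dd z .
\]
The constant is controlled by $[h]_\sigma$, the diameter of $\supp g$, the bound in {\rm(P)}, and the derivatives of $g$ and of the coefficients.
\end{lemma}
\begin{proof}
Put $\theta=\sigma-1$ and denote the coefficients of $\cL$ again by $a_\alpha$. After a translation, we may assume that the origin lies in $\partial\Omega_h\cap\supp g$.

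\textit{Step 1: coordinates.} We use the parabolic Dahlberg--Kenig--Stein map, cf.\ \cite{HL96,LLRV25}. Let
\[
H(y,\tz):=\int h(\tz-D_y\tz')\zeta(\tz')\dd\tz',\qquad y>0,
\]
where $\zeta$ is a mollifier. If $\zeta$ is dilated to have small support, then $|\partial_yH|\leq\frac12$. Hence $x_1=y+H(y,\tz)$ defines smooth coordinates $(y,\tz)$ on $\Omega_h$, and $y\eqsim\delta$ on $\supp g$.

For $a\in\RR$, let $S^a$ be the class of smooth functions $\psi(y,\tz)$ which satisfy, over $\supp g$,
\[
|\partial_y^i\partial_{\tz}^\alpha\psi|\lesssim1+y^{a-i-\ord\alpha}\qquad\text{for all }i,\alpha .
\]
We have $yS^{a-1}\subseteq S^a$ and $S^aS^b\subseteq S^{\min\{a,b,a+b\}}$. For $a>0$, the class $S^a$ is closed under composition with smooth functions. The $l$-th Littlewood--Paley piece of $h$ contributes at most $C2^{-l\sigma}\min\{2^l,y^{-1}\}^{i+\ord\alpha}$ to $\partial_y^i\partial_{\tz}^\alpha H$. Summing over $l$, we find $H\in S^\sigma$. In particular, smooth functions of $z$ belong to $S^\sigma$. In the new coordinates,
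\[
\partial_{x_1}=F_1\partial_y,\qquad\partial_{x_i}=\partial_i+F_i\partial_y\quad(i\geq2),\qquad\partial_t|_{x}=\partial_t|_{y}+F_0\partial_y,
\]
where $F_1=(1+\partial_yH)^{-1}$, $F_i=-F_1\partial_iH$ and $F_0=-F_1\partial_tH$. Thus $F:=(F_1,\dots,F_d)\in S^\theta$ and $F_0\in S^{\sigma-\omega}$. From now on, all derivatives refer to the original variables.

For $n\in\NN_0$ and $c\leq n+\theta$, put $Z_n^c:=y^nS^{c-n}$. These classes decrease as $n$ or $c$ increases, they are modules over $S^\theta$, and their elements are $O(y^n+y^c)$. For $y^n\psi\in Z_n^c$, the product rule above gives
\begin{equation}\label{eq:rules}
\partial_{x_i}(y^n\psi)-ny^{n-1}F_i\psi\in Z_n^{c-1},\qquad\text{and, if }n\geq1,\qquad\partial_t(y^n\psi)\in Z_{n-1}^{c-\omega}.
\end{equation}

\textit{Step 2: the test function.} The matrix $a:=\cL^\circ(z,0,F)^\top$ is invertible by (P), and $a^{-1}\in S^\theta$. Let $c=2m-1+\theta$ and $n\geq2m-1$. Every multi-index in $\cL$ is either purely spatial of length $2m$ or satisfies $|\alpha|\leq2m-1$, since $\omega\geq2$. Therefore \eqref{eq:rules} shows that the formal transpose $\cL^\top$ satisfies
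\begin{equation}\label{eq:transport}
\cL^\top(y^n\psi)-n(n-1)\cdots(n-2m+1)\,y^{n-2m}a\psi\in Z_{n-2m+1}^{\theta-1},\qquad y^n\psi\in Z_n^c .
\end{equation}
The second term vanishes for $n=2m-1$. Start with
\[
\phi=\frac{y^{2m-1}}{(2m-1)!}F_1a^{-1}g,
\]
for which $\cL^\top\phi\in Z_0^{\theta-1}$. Suppose that $\cL^\top\phi=y^i\psi\in Z_i^{\theta-1}$. By \eqref{eq:transport}, subtracting a suitable multiple of $y^{i+2m}a^{-1}\psi\in Z^c_{i+2m}$ from $\phi$ achieves $\cL^\top\phi\in Z_{i+1}^{\theta-1}$. We stop once $i\geq\theta-1$. The resulting $\phi\in Z^c_{2m-1}$ is supported in $\supp g$, differs from the initial choice by an element of $Z_{2m}^c$, and satisfies $|\cL^\top\phi|\lesssim y^{\theta-1}$.

\textit{Step 3: Green's formula.} Integrate $\cL V\cdot\phi=0$ by parts over $\{y>\eps\}$. The boundary terms are integrals, with respect to $F_1^{-1}\dd\tz$, of a derivative of $V$ times $F_i\partial^\beta(a_\alpha^\top\phi)$. Here $i\in\{0,\dots,d\}$ and $\beta+e_i\leq\alpha$. By \eqref{eq:rules},
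\[
|\partial^\beta(a_\alpha^\top\phi)|\lesssim y^{2m-1-|\beta|}+y^{2m-1+\theta-\ord\beta}.
\]
If $i=0$, then $\ord\beta\leq2m-\omega$, and the term is $O(\eps^{\omega-1}(1+\eps^{\sigma-\omega}))$, which tends to zero. If $i\geq1$, then the term tends to zero unless $|\beta|=2m-1$, in which case $\alpha=\beta+e_i$ is spatial. By the choice of $\phi$, the sum of these remaining terms converges to $\int\Tr_h(V\cdot g)\dd\tz$. Hence
\[
\int\Tr_h(V\cdot g)\dd\tz=-\int_{\Omega_h}V\cdot\cL^\top\phi\dd z,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Fix a chart $\Omega_h$ with cut-off function $\eta$. For a special domain, take $\eta=1$. We claim that
\begin{equation}\label{eq:traceclaim}
\|\Tr_{h+y}(\eta\,\partial^\beta\Pi w)\|_{\GG^\tau}\lesssim\|w\|_{\EE^{\tau+M+1/p}},\qquad w\in\EE^K,
\end{equation}
uniformly for small $y\geq0$. It suffices to treat $y=0$, since the same argument applies on $\Omega_{h+y}\subseteq\Omega_h$. For $\tau>0$ the claim follows from Lemma \ref{lem:positive}.

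Let $1-\sigma<\tau<0$, put $u=\Pi w$, and let $V$ be as in \eqref{eq:prolong}. Fix $\tz_0$ and $l$. We apply Lemma \ref{lem:green}, after dilation by $2^l$, to constant vectors times
\[
\tilde\ph_l(\tz_0-\tz)\,\eta(z)\,\chi\big(2^l(x_1-h(\tz_0))\big),
\]
where $\chi\in C_{\rm c}^\infty(\RR)$ equals one on a large interval. The constants are uniform by \eqref{eq:dilate}, and we obtain
\[
|\tilde\ph_l*\Tr_h(\eta V)(\tz_0)|\lesssim2^{l(\omega+d)}\sum_{n\geq l-C}2^{(l-n)(\sigma-2)}\int_{|\tz-\tz_0|_\omega\leq C2^{-l}}|V_n|\dd z,
\]
where $V_n:=1_{A_n\cap\supp\eta}V$. In the $n$-th term, $x_1$ ranges over an interval of length $\lesssim2^{-n}$. For $n=0$ we retain for this purpose the restriction to the support of the test function. By H\"older's inequality,
\[
\|\tilde\ph_l*\Tr_h(\eta V)(t)\|_{L^p}\lesssim\sum_{n\geq l-C}2^{(l-n)(\sigma-1)}2^{n/p}\cM V_n(t).
\]
Since $\tau>1-\sigma$, Lemma \ref{lem:sum} gives $\|\Tr_h(\eta V)\|_{\GG^\tau}\lesssim\|(V_n)\|_{\bL^{\tau+1/p}}$. On $A_n$ we have $V=R_nV$ by \eqref{eq:parametrix}. Since $\tau<0$, Lemma \ref{lem:layer} bounds the last norm by $\|V\|_{\EE^{\tau+1/p}(\Omega)}$. This proves \eqref{eq:traceclaim} for negative $\tau$, and $\tau=0$ follows by interpolation.

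The first assertion of the theorem follows from \eqref{eq:traceclaim} by density. Formula \eqref{eq:limit} holds on $\cN^K$ by Lemma \ref{lem:positive} and the strong continuity of translations in $x_1$. It extends by \eqref{eq:traceclaim}. For $y>0$ the extended operator is still the pointwise restriction, because by \eqref{eq:parametrix} a convergent sequence of solutions converges in $C^\infty(\Omega)$.
\end{proof}

We shall prove that error terms are small only at one level of smoothness, where the traces are classical. The following consequence of complex interpolation then takes care of the other levels.

\begin{lemma}\label{lem:small}
Consider a family of operators $\EE^{\tau+M+1/p}\to\GG^\tau$ which is uniformly bounded for each $\tau\in(1-\sigma,\sigma)$. If the norms tend to zero for $\tau=\frac12$, then they do so for every $\tau\in(1-\sigma,\sigma)$.
\end{lemma}

By composing with the restriction to $\Omega$ and with the charts, the lemma also applies to operators from $\EE^{\tau+M+1/p}(\Omega)$ to $\GG^\tau(\partial\Omega)$.

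\section{The problem on special domains}\label{sec:special}
Let $L^\circ$ and $B_j^\circ$ be principal symbols with constant coefficients which satisfy (P) and (LS) on the half-space $\Omega_0=\{x_1>0\}$. Put
\[
L_0:=L^\circ(\partial_t+1,\nabla),\qquad B_{0,j}:=\Tr_0B_j^\circ(\partial_t+1,\nabla).
\]
Fix $r$ with \eqref{eq:range} and exponents $\kappa_j>|r-m_j|$. In this section we prove the following perturbation result for $B=(B_j)_j$.

\begin{theorem}\label{thm:special}
Let $\mathcal B$ be a bounded subset of $C_{\rm b}^\infty$. There is an $\eps>0$ with the following property. Assume that
\begin{enumerate}[(i)]
\item $[h]_\sigma\leq\eps$,
\item the coefficients of $L$ lie in $\mathcal B$, and those of $L-L_0$ are bounded by $\eps$,
\item the coefficients of $B_j$, as functions of $\tz$, differ from those of $B_{0,j}$ by at most $\eps$ in $\cC^{\kappa_j}$.
\end{enumerate}
Then $L$ has a causal right inverse $G$ on $\Omega_h$ as in Section \ref{sec:trace}, and
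\[
B\colon\cN^{r+\frac1p}\to\bG^r(\partial\Omega_h)
\]
is an isomorphism with causal inverse. All bounds are uniform in $h$, $L$ and $B$.
\end{theorem}

The operator $G$ is easily found. By (P), the kernel of $L_0^{-1}\Delta_n$ is $2^{-2mn}$ times a bump at scale $n$. So $L_0\colon\EE^s\to\EE^{s-2m}$ is invertible, and its inverse is causal by the Paley--Wiener theorem. By (ii) and interpolation, the coefficients of $L-L_0$ are small in any given $C_{\rm b}^k$. Lemma \ref{lem:mult} and a Neumann series show that $L$ has a causal inverse on the whole space for all $s$. We put
\[
Gf:=(L^{-1}Ef)|_{\Omega_h}.
\]
The objects belonging to $L_0$ on $\Omega_0$ are denoted by $G_0$, $\Pi_0$ and $\cN_0^s$. We start with the flat problem, which is solved by the classical Poisson operators, cf.\ \cite{HL22}.

\begin{lemma}\label{lem:flat}
The operator $B_0\colon\cN_0^{r+1/p}\to\bG^r(\partial\Omega_0)$ has a bounded causal inverse $\cK$.
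\end{lemma}
\begin{proof}
Let $k_j(y,\lambda,\xi)$ be the solution in (LS) for the $j$-th unit vector. By (P), the ordinary differential equation has no imaginary characteristic roots. Hence its stable subspace, and with it $k_j$, depends analytically on $(\lambda,\xi)$. Put $\Lambda=|\lambda|^{1/\omega}+|\xi|$. Homogeneity and compactness give
\[
|\partial_y^i\partial_{\lambda,\xi}^\alpha k_j|\lesssim\Lambda^{i-m_j-\ord\alpha}e^{-c\Lambda y}.
\]
Let $\cK_j$ be the Fourier multiplier in $\tz$ with symbol $k_j(x_1,1+\ii\xi_0,\xi)$, and put $\cK g=\sum_j\cK_jg_j$. This operator is causal by the Paley--Wiener theorem.

On the $n$-th Littlewood--Paley piece, $\partial_1^i\cK_j$ acts as convolution with $2^{n(i-m_j)}e^{-c2^nx_1}$ times a bump at scale $n$. It follows that
\[
\|1_{\Omega_0}\,\ph_l*\cK_j\Delta_ng\,(t)\|_{L^p}\lesssim2^{-K'|l-n|}2^{-n(m_j+\frac1p)}\cM(\Delta_ng)(t).
\]
For $l>n$ this is due to the vanishing moments of $\ph_l$. For $l\leq n$ it is due to the exponential decay, since by \eqref{eq:support} only points with $x_1\geq2^{-l}$ contribute. By Lemmas \ref{lem:sum} and \ref{lem:AS}, $\cK$ maps $\bG^r(\partial\Omega_0)$ boundedly into $\cN_0^{r+1/p}$.

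For Schwartz functions $g$ we have $B_0\cK g=g$. Now let $u=\Pi_0w$ with a Schwartz function $w$. As $\Pi_0$ is also bounded on the spaces with $p=q=2$ and $v=1$, the derivatives of $u$ up to order $2m$ are square integrable. Taking the Fourier transform in $\tz$ and using (LS), we obtain $u=\cK B_0u$. Both identities extend by density and Theorem \ref{thm:trace}.
\end{proof}

Next we construct the substitute for flattening the boundary. It acts on $\EE^s$ for all $s$, although only the Lipschitz constant of $h$ is used.

\begin{lemma}\label{lem:para}
Let $[h]_1\leq\eps\leq\frac12$. There are causal operators
\[
\Theta\colon\EE^s(\Omega_h)\to\EE^s(\Omega_0),\qquad\Theta'\colon\EE^s(\Omega_0)\to\EE^s(\Omega_h),
\]
uniformly bounded for all $s$, such that
\begin{enumerate}[(i)]
\item $\Theta'\Theta-\id$ and $\Theta\Theta'-\id$ have norm $O(\eps)$,
\item $[\partial^\alpha,\Theta]$ and $[\partial^\alpha,\Theta']$ have norm $O(\eps)$ from $\EE^s$ to $\EE^{s-\ord\alpha}$,
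\item $\Tr_0\Theta-\Tr_h$ has norm $O(\eps^{1/2})$ from $\EE^{1/2+1/p}(\Omega_h)$ to $\GG^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_n$ be a mollification of $h$ over parabolic balls of radius $2^{-n}$. Then
\begin{equation}\label{eq:hn}
|h_n(\tz)-h(\tz')|\leq\eps(2^{-n}+|\tz-\tz'|_\omega),\qquad|\nabla h_n|\lesssim\eps,\qquad|\partial_th_n|\lesssim\eps2^{n(\omega-1)}.
\end{equation}
Define an isometry $C$ of $\bL^s$ by $(Cf)_n(z)=f_n(t,x_1+h_n(\tz),\tilde x)$, and put
\[
\Theta:=\cS C\cA,\qquad\Theta':=\cS C^{-1}\cA .
\]
These operators are bounded on $\EE^s$. By \eqref{eq:support} and \eqref{eq:hn}, they induce causal operators between the restriction spaces. It therefore suffices to argue on the whole space.

(i) We have $\Theta'\Theta-\id=\cS(C^{-1}\cA\cS C-\cA\cS)\cA$. The $(l,n)$ entry of $\cA\cS$ is convolution with $\ph_l*\psi_n$, which is $2^{-K'|l-n|}$ times a compactly supported bump at scale $\min\{l,n\}$. Conjugation with $C$ shifts the $x_1$-argument of this kernel by $h_n(\tz')-h_l(\tz)$. On the support of the kernel, this shift is $O(\eps2^{-\min\{l,n\}})$. Hence the difference of the two kernels is dominated by $\eps2^{-K'|l-n|}$ times a bump, and Lemma \ref{lem:sum} applies. The operator $\Theta\Theta'$ is treated in the same way.

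(ii) The derivative $\partial_1$ commutes with $\Theta$. For $\partial\in\{\partial_t,\partial_2,\dots,\partial_d\}$, the chain rule gives
\[
[\partial,\Theta]=\cS\,(\partial h_n)_{n\geq0}\,C\cA\,\partial_1 ,
\]
and \eqref{eq:hn} yields the claim. Higher derivatives follow by iteration, and $\Theta'$ is analogous.

(iii) The operator $\Tr_0\Theta-\Tr_h$ has the form $u\mapsto\sum_nU_n(\ph_n*u)$. The kernel of $U_n$ is the change in \eqref{eq:tracekernel} when $h(\tz)$ is replaced by $h_n(\tz')$. It is thus smaller than the bound for \eqref{eq:tracekernel} by a factor $O(\eps)$. In addition, \eqref{eq:block} with $\sigma=1$ applies to each of the two terms of $U_n$. Consequently,
\[
\|\tilde\ph_l*U_nf(t)\|_{L^p}\lesssim\min\{\eps,2^{-(l-n)_+}\}2^{n/p}\cM f(t).
\]
Since $\sum_i2^{i/2}\min\{\eps,2^{-i_+}\}\lesssim\eps^{1/2}$, Lemma \ref{lem:sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:special}]
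We write $o(1)$ for operators whose norm tends to zero with $\eps$, uniformly in $h$, $L$ and $B$.

\textit{Step 1: comparison of the null spaces.} By Lemma \ref{lem:para}(ii) and assumption (ii), $L_0\Theta-\Theta L=o(1)$. Since $L\Pi=0$, we obtain for all $s$
\begin{equation}\label{eq:nullcomp}
(\Theta-\Pi_0\Theta)\Pi=G_0(L_0\Theta-\Theta L)\Pi=o(1).
\end{equation}
In the same way, $(\Theta'-\Pi\Theta')\Pi_0=o(1)$. Put $U=\Pi_0\Theta$ and $U'=\Pi\Theta'$. By Lemma \ref{lem:para}(i),
\[
U'U=\id+o(1)\ \text{ on }\cN^s,\qquad UU'=\id+o(1)\ \text{ on }\cN_0^s .
\]

\textit{Step 2: comparison of the boundary operators.} Fix $j$ and $\ord\beta\leq m_j$, and consider
\[
(\Tr_h\partial^\beta-\Tr_0\partial^\beta\Pi_0\Theta)\Pi\colon\EE^{\tau+m_j+\frac1p}(\Omega_h)\to\GG^\tau .
\]
By Theorem \ref{thm:trace}, applied to $L$ and to $L_0$, this operator is uniformly bounded for each $\tau\in(1-\sigma,\sigma)$. For $\tau=\frac12$, the traces are defined on all of $\EE^{1/2+1/p}$, so we may write it as
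\[
\big((\Tr_h-\Tr_0\Theta)\partial^\beta-\Tr_0[\partial^\beta,\Theta]+\Tr_0\partial^\beta(\Theta-\Pi_0\Theta)\big)\Pi .
\]
This is $o(1)$ by Lemma \ref{lem:para} and \eqref{eq:nullcomp}. By Lemma \ref{lem:small}, the operator is also $o(1)$ for $\tau=r-m_j$. We emphasise that the auxiliary level $\frac12+m_j+\frac1p$ depends on $j$. Multiplying by the coefficients and using Lemma \ref{lem:mult}(i), we arrive at
\[
B=B_0U+o(1)\qquad\text{on }\cN^{r+1/p}.
\]

\textit{Step 3: conclusion.} By Lemma \ref{lem:flat}, the causal operator $Q=U'\cK$ satisfies $BQ=\id+o(1)$ and $QB=\id+o(1)$. For small $\eps$, the operator $B$ is therefore invertible, and $B^{-1}=Q(BQ)^{-1}$ is causal.
\end{proof}

\section{Localisation to rough moving domains}\label{sec:loc}
We now turn to general domains, under the following hypotheses.

\begin{assumption}\label{ass:main}
The set $\Omega$ is a $\cC^\sigma$-domain with $\sigma\geq1$. The operators \eqref{eq:operators} satisfy (P) and (LS). The number $r\in\RR$ satisfies \eqref{eq:range}, and $b_{j\beta}\in\cC^{\kappa_j}(\partial\Omega)$ with $|r-m_j|<\kappa_j\leq\sigma$.
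\end{assumption}

\begin{remark}\label{rem:normal}
Smooth functions of $z$ restrict to $\cC^\sigma(\partial\Omega)$, and $\nu\in\cC^{\sigma-1}(\partial\Omega)$ if $\sigma>1$. If $m_j>m_*$, then \eqref{eq:range} implies $|r-m_j|<\sigma-1$. Hence the coefficients in Theorem \ref{thm:intro} satisfy Assumption \ref{ass:main}.
\end{remark}

Let $L_\lambda$ and $B_\lambda$ be obtained from $L$ and $B$ by replacing $\partial_t$ with $\partial_t+\lambda$. The following isomorphism theorem is the central result of the paper.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold, and let $r'\geq r$ with $r'>m^*$. Put $s=r+\frac1p$ and $s'=r'+\frac1p$.
\begin{enumerate}[(i)]
\item For all sufficiently large $\lambda$, the restrictions of functions in $C_{\rm c}^\infty(\RR^{1+d})$ are dense in
\[
\DD_\lambda:=\{u\in\EE^s(\Omega):L_\lambda u\in\EE^{s'-2m}(\Omega)\},
\]
equipped with the graph norm, and $(L_\lambda,B_\lambda)$ extends to an isomorphism
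\[
\DD_\lambda\to\EE^{s'-2m}(\Omega)\times\bG^r(\partial\Omega)
\]
with causal inverse. The traces in $B_\lambda$ are given by \eqref{eq:limit}.
\item For every $T\in(0,\infty)$, the operator
\[
(L,B)\colon\{u\in{}_0\EE^s(\Omega):Lu\in{}_0\EE^{s'-2m}(\Omega)\}\to{}_0\EE^{s'-2m}(\Omega)\times{}_0\bG^r(\partial\Omega)
\]
is an isomorphism. Here the limits \eqref{eq:limit} are taken in the sense of distributions on $\{t<T\}$.
\end{enumerate}
\end{theorem}

If $r>m^*$, then we may take $r'=r$, and $\DD_\lambda$ is simply $\EE^s(\Omega)$.

\begin{proof}
\textit{Step 1: dilation and choice of the atlas.} Let $\lambda=\mu^\omega$. We dilate the problem by $D_\mu$, and divide the equation by $\mu^{2m}$ and the $j$-th boundary condition by $\mu^{m_j}$. Then $\partial_t+\lambda$ turns into $\partial_t+1$, the coefficients are evaluated at $D_{1/\mu}z$, and all lower-order coefficients acquire a factor $O(\mu^{-1})$. The temporal weight keeps its $A_q$-constant. As the dilation is an isomorphism of all the spaces involved, it suffices to treat the dilated problem.

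Before dilating, fix a boundary point. Move it to the origin and rotate so that $\nu=e_1$. Let $(L_0,B_0)$ be the model problem defined by the principal symbols at this point. Let $\chi_R$ be the parabolic dilate, to radius $R\leq1$, of a fixed cut-off function which equals one near the origin. Replace the graph function $h$ by $\chi_Rh$ and every coefficient $a$ by $a(0)+\chi_R(a-a(0))$.

Since $h(0)=0$ and $\nabla h(0)=0$, we have $[\chi_Rh]_1\to0$ as $R\to0$. The oscillation of the modified coefficients tends to zero as well. If $\mu R\geq1$, then the dilated interior coefficients lie in a bounded set $\mathcal B\subseteq C_{\rm b}^\infty$ which does not depend on $R$ and $\mu$. Let $\eps$ be the corresponding number from Theorem \ref{thm:special}. We first choose $R$ small. By \eqref{eq:dilate}, the dilated modified problem then satisfies the hypotheses of that theorem for all large $\mu$.

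Near interior points, the same modification gives operators which are invertible on the whole space. Near $t=\pm\infty$ nothing depends on time, and we cut off in $x$ only. By compactness we obtain a finite atlas which is independent of $\mu$.

From now on all objects are the dilated ones. Constants are independent of $\mu$, and $o(1)$ refers to $\mu\to\infty$. The local operators on $\Omega_i$ are denoted by $L^i$, $B^i$, $G^i$ and $\Pi^i$. For interior charts, $G^i=(L^i)^{-1}$ and $\Pi^i=0$. Near $\supp\eta_i$, the local problem agrees with the given one. All derivatives of the $\eta_i$ are $O(\mu^{-1})$.

\textit{Step 2: the right inverse.} Put $G'=\sum_i\eta_iG^i\eta_i$. Then, at every level of smoothness,
\[
LG'=\id+\sum_i[L,\eta_i]G^i\eta_i=\id+o(1).
\]
Thus $G=G'(LG')^{-1}$ is a uniformly bounded causal right inverse of $L$. Let $\Pi=\id-GL$. By Remark \ref{rem:uniform}, Theorem \ref{thm:trace} holds on $\Omega$ with uniform bounds. The bounds in Lemma \ref{lem:mult}(ii) are uniform by \eqref{eq:dilate}. Furthermore, at every level of smoothness,
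\begin{equation}\label{eq:comm}
\begin{aligned}
(\Pi\eta_i-\eta_i)\Pi^i&=-G[L,\eta_i]\Pi^i=o(1),\\
(\Pi^i\eta_i-\eta_i)\Pi&=-G^i[L,\eta_i]\Pi=o(1).
\end{aligned}
\end{equation}

\textit{Step 3: the homogeneous equation.} For a boundary chart and $\ord\beta\leq m_j$, consider
\[
(\Tr\partial^\beta\Pi\eta_i-\eta_i\Tr\partial^\beta)\Pi^i\qquad\text{and}\qquad(\Tr\partial^\beta\Pi^i\eta_i-\eta_i\Tr\partial^\beta)\Pi .
\]
By Theorem \ref{thm:trace}, both operators are uniformly bounded from $\EE^{\tau+m_j+1/p}$ to $\GG^\tau$ for each $\tau\in(1-\sigma,\sigma)$. For $\tau=\frac12$ they are $o(1)$, by Lemma \ref{lem:positive}, \eqref{eq:comm} and $[\partial^\beta,\eta_i]=o(1)$. Lemmas \ref{lem:small} and \ref{lem:mult} give
\begin{equation}\label{eq:commB}
(B\Pi\eta_i-\eta_iB^i)\Pi^i=o(1),\qquad(B^i\Pi^i\eta_i-\eta_iB)\Pi=o(1)
\end{equation}
as operators from $\EE^s$ to $\bG^r$. Define the causal operator
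\[
Q:=\sum_i\Pi\eta_i(B^i)^{-1}\eta_i\colon\bG^r(\partial\Omega)\to\cN^s,
\]
where the sum runs over the boundary charts. The first relation in \eqref{eq:commB} gives $BQ=\id+o(1)$. The second one and \eqref{eq:comm} give, on $\cN^s$,
\[
QB=\sum_i\Pi\eta_i\Pi^i\eta_i+o(1)=\Pi\sum_i\eta_i^2+o(1)=\id+o(1).
\]
The last two sums run over all charts, which is permitted because $\Pi^i=0$ in the interior. For large $\mu$, the operator $B\colon\cN^s\to\bG^r(\partial\Omega)$ therefore has a causal inverse.

\textit{Step 4: proof of (i).} The formula $u=\Pi u+GLu$ identifies $\DD_\lambda$ with $\cN^s\times\EE^{s'-2m}(\Omega)$. The second summand lies in $\EE^{s'}(\Omega)$. Since $r'>m^*$ and $r'\geq r$, Lemma \ref{lem:positive} shows that $B$ is bounded from $\EE^{s'}(\Omega)$ to $\bG^r(\partial\Omega)$ and that \eqref{eq:limit} holds there. As $\cN^K$ is dense in $\cN^s$, the space $\EE^{s'}(\Omega)$ is dense in $\DD_\lambda$, and so are the test functions. The inverse of $(L,B)$ is the causal operator
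\[
(f,g)\mapsto Gf+(B|_{\cN^s})^{-1}(g-BGf).
\]

\textit{Step 5: proof of (ii).} We undo the dilation. Multiplication by $e^{-\lambda t}$ is an automorphism of the spaces ${}_0X$ and transforms $(L,B)$ into $(L_\lambda,B_\lambda)$. Solvability thus follows from (i), by extending the data beyond $T$ and using causality.

Conversely, let $u\in{}_0\EE^s(\Omega)$ and $L_\lambda u\in{}_0\EE^{s'-2m}(\Omega)$. Choose extensions $w$ of $u$ and $f$ of $L_\lambda u$ beyond $T$. By causality, $w+G(f-L_\lambda w)\in\DD_\lambda$ is another extension of $u$. Hence $B_\lambda u$ exists and is bounded in ${}_0\bG^r(\partial\Omega)$. If the data vanish for $t<T$, then so does $u$, by the causality in (i).
\end{proof}

\section{Well-posedness in weighted Sobolev spaces}\label{sec:weighted}
We now express Theorem \ref{thm:main} in the spaces of \cite{DR25}. For $k\in\NN_0$ and $\gamma>-1$, put
\begin{align*}
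\XX_\gamma^k&:=L^q(\RR,v;W^{k,p}(\OO(t),w_{\gamma+kp})),\\
\UU_\gamma^k&:=\{u:\partial^\alpha u\in\XX_\gamma^k\text{ for all }\ord\alpha\leq2m\},
\end{align*}
where the derivatives are taken in the sense of distributions on $\Omega$.

\begin{theorem}\label{thm:weighted}
Let $p,q\in(1,\infty)$, $v\in A_q(\RR)$, $k\in\NN_0$, $T\in(0,\infty)$ and $\gamma\geq\gamma'>-1$. Let Assumption \ref{ass:main} hold with $r=2m-\frac{\gamma+1}{p}$, and let $2m-\frac{\gamma'+1}{p}>m^*$. Then for all
\[
f\in{}_0\XX^k_{\gamma'}\quad\text{and}\quad g\in{}_0\bG^r(\partial\Omega),
\]
problem \eqref{eq:problem} has exactly one solution $u\in{}_0\UU_\gamma^k$, and
\[
\|u\|_{{}_0\UU_\gamma^k}\lesssim\|f\|_{{}_0\XX^k_{\gamma'}}+\|g\|_{{}_0\bG^r(\partial\Omega)} .
\]
\end{theorem}

By Remark \ref{rem:normal}, Theorem \ref{thm:intro} is the case $k=0$, $\gamma'=0$ and $v=1$. As for its last assertion, \eqref{eq:range} means $m^*+1-\sigma<r<m_*+\sigma$. This interval is non-empty if and only if $\sigma>\sigma_*$. Its left end point is at most $2m-1$, so it then contains a value of $r$ with $\gamma\geq0$.

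Two lemmas relate the weighted spaces to the scale $\EE^s$.

\begin{lemma}\label{lem:embed}
Let $M\in\{0,2m\}$ and $s<M$. Then
\[
\|u\|_{\EE^s(\Omega)}\lesssim\sum_{\ord\alpha\leq M}\|\delta^{M-s}\partial^\alpha u\|_{L^q(\RR,v;L^p(\OO(t)))}.
\]
In particular, $\XX_\gamma^0\hookrightarrow\EE^{-\gamma/p}(\Omega)$ and $\UU_\gamma^0\hookrightarrow\EE^{2m-\gamma/p}(\Omega)$ for $\gamma>0$.
\end{lemma}
\begin{proof}
By a partition of unity we may work on a special domain $\Omega_h$, the interior charts being easier. For $n\geq1$, the kernel $\ph_n$ is supported in a box inside \eqref{eq:support}. Because of its vanishing moments, it can be written as $2^{-nM}\sum_{\ord\alpha=M}\partial^\alpha\zeta_{n,\alpha}$, with bumps $\zeta_{n,\alpha}$ at scale $n$ supported in the same box. Thus, for all $n\geq0$,
\[
\|1_{\Omega_h}\,\ph_n*u\,(t)\|_{L^p}\lesssim2^{-nM}\sum_{\ord\alpha\leq M}\cM(1_{\{\delta\geq c2^{-n}\}}\partial^\alpha u)(t).
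\]
Now use Lemmas \ref{lem:sum} and \ref{lem:AS}, together with $\sum_n2^{n(s-M)p}1_{\{\delta\geq c2^{-n}\}}\lesssim\delta^{(M-s)p}$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\gamma>-1$ and $s=2m-\frac\gamma p$. The following statements hold, with the corresponding estimates.
\begin{enumerate}[(i)]
\item If $u\in\EE^s(\Omega)$ and $Lu\in\XX_\gamma^k$, then $u\in\UU_\gamma^k$.
\item Every $f\in\XX_\gamma^k$ can be written as $f=Lu_1+f_1$, where $f_1\in\XX_\gamma^k\cap\EE^{s-2m}(\Omega)$ and $u_1$ is a limit in $\UU_\gamma^k$ of functions vanishing near $\partial\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(\chi_n)$ be a partition of unity on $\Omega$ with $\delta\eqsim2^{-n}$ on $\supp\chi_n$ and $|\partial^\alpha\chi_n|\lesssim2^{n\ord\alpha}$. By Hardy's inequality on the uniformly Lipschitz domains $\OO(t)$,
\[
\|f\|_{\XX_\gamma^k}\eqsim\sum_{|\beta|\leq k}\|\delta^{|\beta|}\partial_x^\beta f\|_{\XX_\gamma^0}\eqsim\sum_{|\beta|\leq k}\|(2^{-n|\beta|}\partial_x^\beta(\chi_nf))\|_{\bL^{-\gamma/p}} .
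\]

(i) Let $f=Lu$ and let $V$ be as in \eqref{eq:prolong} with $M=2m$. Then $V\in\EE^{-\gamma/p}(\Omega)$. Let $\tilde\chi_n$ be a sum of boundedly many neighbours of $\chi_n$ which equals one near $A_n$. By \eqref{eq:parametrix},
\[
V=P_n\big(\partial^\alpha(\tilde\chi_nf)\big)_{\ord\alpha\leq2m}+R_nV\qquad\text{on }A_n .
\]
The first term is estimated by \eqref{eq:CZ}. For the second term, note that $2^{-n|\beta|}\partial_x^\beta R_n$ is smoothing at scale $n$ and that $-\frac\gamma p<\frac1p$. Hence Lemma \ref{lem:layer} applies, and $V\in\XX_\gamma^k$.

(ii) With the parametrices of $L$, put $u_1=\sum_nP_n(\chi_nf)$ and $f_1=\sum_nR_n'(\chi_nf)$. The $n$-th terms are supported where $\delta\eqsim2^{-n}$. By \eqref{eq:CZ}, the first series converges in $\UU_\gamma^k$. The kernel bounds for $R_n'$ give $\delta^{\ord\alpha}\partial^\alpha f_1\in\XX_\gamma^0$ for all $\alpha$. Thus $f_1\in\XX_\gamma^k$, and $f_1\in\EE^{-\gamma/p}(\Omega)$ by Lemma \ref{lem:embed} with $M=2m$.
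\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
For existence we extend the data beyond $T$, multiply by $e^{-\lambda t}$ and solve the problem for $(L_\lambda,B_\lambda)$ on the whole time axis. Note that $r+\frac1p=2m-\frac\gamma p$.

\textit{Step 1: the case $\gamma>0$.} Since $m^*\leq2m-1$, we may increase $\gamma'$ and assume that $0<\gamma'\leq\gamma$. By Lemma \ref{lem:embed}, Theorem \ref{thm:main}(i) applies with $r'=2m-\frac{\gamma'+1}{p}$. The solution vanishes for $t<0$, and it belongs to $\UU_\gamma^k$ by Lemma \ref{lem:reg}(i). Uniqueness follows from Lemma \ref{lem:embed} and Theorem \ref{thm:main}(ii).

\textit{Step 2: the case $\gamma\leq0$.} Now $r>2m-1\geq m^*$, and we may assume that $\gamma'=\gamma$. Choose $\gamma_1\in(0,p-1)$. The number $r_1=2m-\frac{\gamma_1+1}{p}$ lies in $(m^*,r)$, so Assumption \ref{ass:main} also holds with $r_1$. Uniqueness follows from Step 1.

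Write $f=L_\lambda u_1+f_1$ as in Lemma \ref{lem:reg}(ii). Since $\UU_\gamma^k\hookrightarrow\EE^{r_1+1/p}(\Omega)$, we have $B_\lambda u_1=0$. Let $u_2\in\EE^{r+1/p}(\Omega)$ be the solution for the data $(f_1,g)$. By Lemma \ref{lem:reg}(i), $u=u_1+u_2$ belongs to $\UU_\gamma^k$, and it solves the problem with data $(f,g)$. It vanishes for $t<0$ by Theorem \ref{thm:main}(i), applied with $r_1$.
\end{proof}

\section{Stability and optimality}\label{sec:sharp}
In this section $p=q=2$ and $v=1$, so that $\EE^0=L^2$. Functions are extended by zero outside their domains. We say that \emph{$\Omega_n\to\Omega$ boundedly in $\cC^\sigma$} if $\Omega_n$ arises from $\Omega$ by replacing the graph functions in an atlas with functions that are bounded in $\cC^\sigma$ and converge uniformly to the original ones.

\begin{theorem}\label{thm:stable}
Let $\sigma>\max\{1,\sigma_*\}$, and let $\Omega$, $L$ and $B$ be as in Theorem \ref{thm:intro}. Assume that $\Omega_n\to\Omega$ boundedly in $\cC^\sigma$ and that $f_n\to f$ in $L^2((0,T)\times\RR^d)$. Then, for large $n$, problem \eqref{eq:problem} on $\Omega_n$ with data $(f_n,0)$ is well posed. Its solution $u_n$ converges in $L^2((0,T)\times\RR^d)$ to the solution $u$ on $\Omega$ with data $(f,0)$.
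\end{theorem}
\begin{proof}
Take $r=m_*+\sigma_*$ and $r'=2m-\frac12$ in Theorem \ref{thm:main}. Then \eqref{eq:range} holds, $\EE^{s'-2m}=L^2$ and $\EE^s\hookrightarrow L^2$. After decreasing $\sigma$ slightly, the graph functions converge in $\cC^\sigma$ and the boundary coefficients converge in $\cC^{\kappa_j}$. By the implicit function theorem, this holds in every atlas.

Consequently, Step 1 of the proof of Theorem \ref{thm:main} can be carried out for all large $n$ with the same model problems and cut-off functions. All bounds in the subsequent steps are then uniform in $n$. So there is a $\lambda$ for which the inverses in Theorem \ref{thm:main}(i) exist on $\Omega_n$ and are uniformly bounded. After multiplication by $e^{-\lambda t}$, we may work with these inverses on the whole time axis.

Let $\eps>0$ and choose $w\in C_{\rm c}^\infty(\RR^{1+d})$ with $\|u-w\|_{\DD_\lambda}<\eps$. Then
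\[
\|u_n-w\|_{L^2(\Omega_n)}\lesssim\|f_n-L_\lambda w\|_{L^2(\Omega_n)}+\|B_\lambda w\|_{\bG^r(\partial\Omega_n)} .
\]
In each chart, the $j$-th component of $B_\lambda w$ is supported in a fixed compact set and converges in $\cC^{\kappa_j}$, hence in $\GG^{r-m_j}$. The right-hand side therefore converges to the corresponding expression on $\Omega$, which is $O(\eps)$. Since $1_{\Omega_n}w\to1_\Omega w$ in $L^2$, the claim follows.
\end{proof}

Thus the solutions constructed in this paper are the limits of the classical solutions on smooth approximating domains. We finally show that nothing of this kind holds at or below $\sigma_*$. In the example, an oscillation of the boundary with amplitude $\eps$ and frequency $n$ changes the highest-order boundary condition by a mean term of size $\eps^2n^{\ell+1}$.

\begin{theorem}\label{thm:sharp}
Let $m\geq2$, $\ell\in\{2m-2,2m-1\}$ and $1<\sigma\leq\sigma_*=\frac{\ell+1}2$. There is a $2\times2$ system of order $2m$, of first order in time, on a planar annulus $\OO$ with the following properties. Its coefficients are smooth, it satisfies {\rm(P)} and {\rm(LS)}, and $m_*=0$, $m^*=\ell$. There are smooth domains $\OO_n\to\OO$, bounded in $C^\sigma$, and right-hand sides $f_n\to f$ in $L^2$, such that the solutions with zero boundary data satisfy
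\[
\|u_n-u\|_{L^2((0,T)\times\RR^2)}\gtrsim n^{2(\sigma_*-\sigma)} .
\]
\end{theorem}
\begin{proof}
\textit{Step 1: the problem.} We identify $\RR\times\mathbb T$, where $\mathbb T=\RR/2\pi\mathbb Z$, with the punctured plane through $x\mapsto e^{x_1+\ii x_2}$. Let $\OO=(0,1)\times\mathbb T$ and write $\ell=2m-2+\iota$ with $\iota\in\{0,1\}$. Put
\[
\Delta=\partial_1^2+\partial_2^2,\qquad\widetilde\Delta=\partial_1^2+4\partial_2^2 .
\]
For $u=(U,W)$, let
\[
Lu=\big(\partial_tU+(-\Delta)^mU,\ \partial_tW+(-\widetilde\Delta)^mW\big),
\]
with the boundary conditions
\[
\Delta^jU=0\quad(0\leq j<m),\qquad\partial_1^\iota\widetilde\Delta^jW=0\quad(0\leq j<m-1),\qquad\partial_1^\iota\widetilde\Delta^{m-1}W=\partial_1^\ell U .
\]
Condition (P) is clear. For (LS) it suffices to prove uniqueness, since the bounded solutions form a space of dimension $2m$. For zero data, the odd extension of the first component is a bounded solution on $\RR$, so it vanishes by (P). The second component then vanishes by odd ($\iota=0$) or even ($\iota=1$) extension. Condition (LS) persists for nearby normals.

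\textit{Step 2: the domains and the data.} Let $\eps=n^{-\sigma}$, so that $n\eps\to0$. Consider the harmonic function
\[
\phi_n(x)=x_1-\eps e^{-nx_1}\cos(nx_2).
\]
It vanishes on the curve
\[
\Gamma_n=\{x_1=n^{-1}\mathcal W(n\eps\cos nx_2)\},
\]
where $\mathcal W$ is the local inverse of $y\mapsto ye^y$ at $0$. These graphs are bounded in $C^\sigma$, and $|x_1|\leq2\eps$ on them for large $n$. Let $\OO_n$ be the domain between $\Gamma_n$ and $\{x_1=1\}$.

Let $\vartheta(t)$ be smooth, zero for $t\leq0$ and positive for $t>0$. Let $\chi(x_1)$ be smooth, equal to one for $x_1\leq\frac13$ and to zero for $x_1\geq\frac23$. Put $U_n=\vartheta\chi\phi_n$ and
\[
f_n=1_{\OO_n}\big(\partial_tU_n+(-\Delta)^mU_n,\ 0\big).
\]
Define $U$ and $f$ on $\OO$ in the same way, with $x_1$ in place of $\phi_n$. Since $\phi_n$ is harmonic, $f_n\to f$ in $L^2$. The solution on $\OO$ is $(U,0)$, because $\ell\geq2$. The solution on $\OO_n$ has the form $(U_n,W_n)$, and it is smooth up to the boundary by Theorem \ref{thm:main} with large $r$. The coupling term vanishes on $\{x_1=1\}$, while
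\begin{equation}\label{eq:coupling}
\partial_1^\ell U_n=-(-n)^\ell\vartheta(t)\,x_1\qquad\text{on }\Gamma_n .
\end{equation}
It remains to bound $W_n$ from below.

\textit{Step 3: the mean of the coupling term.} Let $e_n\geq0$ be the first Dirichlet eigenfunction of $-\widetilde\Delta$ on $\OO_n$, normalised by $\int e_n=1$. By domain monotonicity, its eigenvalue $\Lambda_n$ tends to $\pi^2$. By Nash's inequality, $\|e_n\|_{H^1}\lesssim1$. Green's formula reads
\begin{equation}\label{eq:eigen}
\int_{\OO_n}(\widetilde\Delta\psi+\Lambda_n\psi)e_n\dd x=\int_{\partial\OO_n}\psi\dd\mathfrak m_n,
\end{equation}
where $\mathfrak m_n$ is a positive measure of mass $\Lambda_n$. The choice $\psi=\cos(\sqrt{\Lambda_n}\,x_1)$ shows that $\mathfrak m_n(\Gamma_n)\to\pi^2/2$. Next, take
\[
\psi_j=e^{-c_jx_1}\cos(jnx_2),\qquad c_j=\sqrt{4j^2n^2-\Lambda_n},\qquad j\in\{1,2\}.
\]
The left-hand side of \eqref{eq:eigen} vanishes for these functions, and hence $\int_{\Gamma_n}\psi_j\dd\mathfrak m_n=O(e^{-n})$. Since $\phi_n=0$ on $\Gamma_n$, we have uniformly on this curve
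\[
\eps\psi_1=x_1e^{-(c_1-n)x_1}=x_1-nx_1^2+o(n\eps^2),\qquad x_1^2=\tfrac12\eps^2(1+\psi_2)+o(\eps^2).
\]
Integration gives
\begin{equation}\label{eq:mean}
\int_{\Gamma_n}x_1\dd\mathfrak m_n=\Big(\frac{\pi^2}{4}+o(1)\Big)n\eps^2 .
\end{equation}

\textit{Step 4: the lower bound.} Put $I_n(t)=\int_{\OO_n}\partial_1^\iota W_n(t)\,e_n\dd x$. Apply \eqref{eq:eigen} to $\psi=\widetilde\Delta^j\partial_1^\iota W_n$ for $0\leq j<m$. The equation for $W_n$, the boundary conditions and \eqref{eq:coupling} yield
\[
I_n'+\Lambda_n^mI_n=(-1)^{m+\ell}\,n^\ell\,\vartheta\int_{\Gamma_n}x_1\dd\mathfrak m_n,\qquad I_n(0)=0 .
\]
By \eqref{eq:mean},
\[
\|I_n\|_{L^2(0,T)}\gtrsim n^{\ell+1}\eps^2=n^{2(\sigma_*-\sigma)}.
\]
On the other hand, $|I_n(t)|\leq\|W_n(t)\|_{L^2}\|e_n\|_{H^1}$, after an integration by parts if $\iota=1$. This proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV64} M.~S. Agranovich and M.~I. Vishik. Elliptic problems with a parameter and parabolic problems of general type. \emph{Russian Math. Surveys}, 19(3):53--157, 1964.

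\bibitem{Al86} S.~Alinhac. Paracomposition et op\'erateurs paradiff\'erentiels. \emph{Comm. Partial Differential Equations}, 11:87--121, 1986.

\bibitem{AJ80} K.~F. Andersen and R.~T. John. Weighted inequalities for vector-valued maximal functions and singular integrals. \emph{Studia Math.}, 69:19--31, 1980.

\bibitem{AL17} J.~M. Arrieta and P.~D. Lamberti. Higher order elliptic operators on variable domains. Stability results and boundary oscillations for intermediate problems. \emph{J. Differential Equations}, 263, 2017. arXiv:1502.04373.

\bibitem{Ba97} E.~A. Baderko. Parabolic problems and boundary integral equations. \emph{Math. Methods Appl. Sci.}, 20:449--459, 1997.

\bibitem{CMP11} D.~Cruz-Uribe, J.~M. Martell, and C.~P\'erez. \emph{Weights, extrapolation and the theory of Rubio de Francia}. Birkh\"auser, 2011.

\bibitem{DHP07} R.~Denk, M.~Hieber, and J.~Pr\"uss. Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data. \emph{Math. Z.}, 257:193--224, 2007.

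\bibitem{DPRS23} R.~Denk, D.~Plo\ss, S.~Rau, and J.~Seiler. Boundary value problems with rough boundary data. \emph{J. Differential Equations}, 366, 2023. arXiv:2211.13540.

\bibitem{DR25} R.~Denk and F.~B. Roodenburg. Trace theory for parabolic boundary value problems with rough boundary conditions. arXiv preprint, December 2025.

\bibitem{DR26} R.~Denk and F.~B. Roodenburg. Higher-order regularity for a structurally damped plate equation on rough domains. arXiv:2602.24103, 2026.

\bibitem{FL19} F.~Ferraresso and P.~D. Lamberti. On a Babu\v ska paradox for polyharmonic operators: spectral stability and boundary homogenization for intermediate problems. \emph{Integral Equations Operator Theory}, 91, 2019. arXiv:1911.10965.

\bibitem{HL96} S.~Hofmann and J.~L. Lewis. $L^2$ solvability and representation by caloric layer potentials in time-varying domains. \emph{Ann. of Math.}, 144:349--420, 1996.

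\bibitem{HL22} F.~Hummel and N.~Lindemulder. Elliptic and parabolic boundary value problems in weighted function spaces. \emph{Potential Anal.}, 57, 2022. arXiv:1911.04884.

\bibitem{JS08} J.~Johnsen and W.~Sickel. On the trace problem for Lizorkin--Triebel spaces with mixed norms. \emph{Math. Nachr.}, 281:669--696, 2008.

\bibitem{Li20} N.~Lindemulder. Maximal regularity with weights for parabolic problems with inhomogeneous boundary conditions. \emph{J. Evol. Equ.}, 20:59--108, 2020.

\bibitem{LLRV25} N.~Lindemulder, E.~Lorist, F.~B. Roodenburg, and M.~C. Veraar. Functional calculus on weighted Sobolev spaces for the Laplacian on rough domains. arXiv preprint, 2025.

\bibitem{LM72} J.-L. Lions and E.~Magenes. \emph{Non-homogeneous boundary value problems and applications I, II}. Springer, 1972.

\bibitem{MMS10} V.~Maz'ya, M.~Mitrea, and T.~Shaposhnikova. The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients. \emph{J. Anal. Math.}, 110:167--239, 2010.

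\bibitem{MS09} V.~Maz'ya and T.~Shaposhnikova. \emph{Theory of Sobolev multipliers}. Springer, 2009.

\bibitem{Pi70} A.~Piriou. Une classe d'op\'erateurs pseudo-diff\'erentiels du type de Volterra. \emph{Ann. Inst. Fourier}, 20:77--94, 1970.

\bibitem{Ry99} V.~S. Rychkov. On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains. \emph{J. London Math. Soc.}, 60:237--257, 1999.

\bibitem{So65} V.~A. Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Proc. Steklov Inst. Math.}, 83, 1965.
\end{thebibliography}
\end{document}
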